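\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[round]{natbib}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\newtheorem{example}[thm]{Example}
\newtheorem{remark}[thm]{Remark}

\newcommand{\cR}{\mathcal R}
\newcommand{\cH}{\mathcal H}
\newcommand{\cD}{\mathcal D}
\newcommand{\cJ}{\mathcal J}
\newcommand{\cN}{\mathcal N}
\newcommand{\EE}{\mathbb E}
\newcommand{\PP}{\mathbb P}
\newcommand{\RR}{\mathbb R}
\newcommand{\one}{\mathbf 1}
\newcommand{\tran}{\mathsf T}
\newcommand{\ep}{\varepsilon}
\newcommand{\hk}{{\hat k}}
\newcommand{\hs}{\hat\sigma}
\newcommand{\FDR}{\mathrm{FDR}}
\newcommand{\TPR}{\mathrm{TPR}}
\newcommand{\TPP}{\mathrm{TPP}}
\newcommand{\DP}{\mathrm{DP}}
\newcommand{\TV}{\mathrm{TV}}
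\newcommand{\Var}{\mathrm{Var}}
\newcommand{\Gap}{\mathrm{Gap}}
\newcommand{\cs}{\mathrm{cS}}
\newcommand{\kn}{\mathrm{Kn}}

\title{Choosing the best FDR procedure after seeing the data}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The knockoff filter and the dependence-adjusted Benjamini--Hochberg procedure (dBH) both control the false discovery rate (FDR) in the Gaussian linear model. Either can be far more powerful than the other, and the analyst must commit to one in advance. We show that this commitment is unnecessary when there are many discoveries. Given a library of conditionally calibrated procedures, a class that contains dBH and every knockoff filter, our \emph{calibrated selection} method picks one of them using the data and runs it on the same data. It controls FDR in finite samples and satisfies an oracle inequality against the best member of the library. The remainder vanishes for every design and almost all sign patterns of moderate effects. We assume no prior and no stability of the procedures, and the results extend to the model-X setting. Two lower bounds show that our condition on the signal is sharp, and that no such theorem holds for procedures known only to control FDR.
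\end{abstract}

\section{Introduction}

An analyst who wants to select variables in a linear regression with FDR control \citep{BH} has many valid methods to choose from. The knockoff filter \citep{BC,CFJL} gives one for every knockoff matrix, feature statistic and tuning parameter. The Benjamini--Hochberg procedure (BH) can fail for correlated Gaussian tests \citep{Dob,Lei}, but its dependence-adjusted version, dBH, is always valid \citep{FL}.

The choice matters. \citet{LFL} give examples in which knockoffs is much more powerful than BH, and others in which it finds almost nothing. The ranking depends on the unknown coefficients. Their calibrated knockoff procedure (cKnockoff) uniformly improves knockoffs, with the largest gains when discoveries are few. With many discoveries it can still trail BH, so the analyst's dilemma remains. \citet{Mal} list the optimal combination of knockoffs with other procedures as an open challenge.

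The obvious remedies are costly. Running $K$ procedures at level $\alpha$ and reporting the longest list can raise the FDR to $K\alpha$. Running each at level $\alpha/K$ sacrifices power. In this work we propose \emph{calibrated selection} (cSelect), which runs every candidate at the full level $\alpha$, controls FDR at $\alpha$ in finite samples, and asymptotically does as well as the best candidate.

\subsection{The testing problem}\label{sec:setup}

We observe $y\sim\cN(X\beta,\sigma^2I_n)$, where $X\in\RR^{n\times m}$ is fixed with full column rank and $\beta,\sigma$ are unknown. We test $H_j:\beta_j=0$ for $j=1,\dots,m$. Let $\cH_0$ be the set of true nulls and $m_1=m-|\cH_0|$. For a possibly randomized rejection set $\cR$, write
\[
\DP_j(\cR)=\frac{\one\{j\in\cR\}}{|\cR|\vee1},\qquad
\FDR(\cR)=\sum_{j\in\cH_0}\EE\,\DP_j(\cR),\qquad
\TPP(\cR)=\frac{|\cR\setminus\cH_0|}{m_1}.
\]
The true positive rate is $\TPR=\EE\,\TPP$. We call $\cR$ \emph{valid} if $\FDR(\cR)\le\alpha$ for all $\beta$ and $\sigma$, where $\alpha\in(0,1)$. Outside Section~\ref{sec:modelx} we assume $n\ge2m$, as fixed-X knockoffs does, and $m\ge8$.

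Let $\hat\beta$ be the least squares estimator and $\hs^2$ the usual variance estimator, which has $\nu=n-m$ degrees of freedom. Our bounds depend on the design and the signal through
\[
C=\mathrm{Corr}(\hat\beta),\qquad \mu_j=\beta_j/\mathrm{sd}(\hat\beta_j),\qquad \|\mu\|_C=(\mu^\tran C\mu)^{1/2}.
\]
Since $\mu$ vanishes on $\cH_0$, the norm $\|\mu\|_C$ involves only correlations among non-null variables.

\begin{example}[Multiple comparisons to control]\label{ex:mcc}
Comparing $m$ treatments with one control, with equal group sizes, gives $C=(I+\one\one^\tran)/2$. In this MCC design, every fixed-X knockoff filter can be nearly powerless at signal strengths where Bonferroni succeeds. \citet{LF} call this \emph{whiteout}. If the treatments instead fall into small blocks with separate controls, knockoffs can beat BH by a wide margin \citep{LFL}. A general selection method must handle both designs.
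\end{example}

\subsection{Earlier work on combining procedures}

\citet{ST} and \citet{BR} build hybrids of knockoffs and BH. \citet{RB} average the $e$-values of several knockoff runs. Closest to our aim, \citet{LZ} aggregate $e$-values from different procedures, using leave-one-out weights to adapt to the data. These methods control FDR in finite samples, but to our knowledge none is guaranteed to match its best component. \citet{Ram} pools prespecified analyses without choosing among them. The optimality theories of \citet{SF} and \citet{ALM} evaluate power under a prior on the model.

Several of our tools come from elsewhere. Selecting on noisy data is standard in selective inference \citep{TT}. Bounding selection bias by stability or information goes back to \citet{Dw} and \citet{RZ}; see also \citet{ZJ}. Those arguments do not use the reason that the selected analysis is valid, and Theorem~\ref{thm:valid-only} shows that here one must. Our power analysis adapts the online-to-batch conversion of \citet{CCG} to a single data set.

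\subsection{Outline and contributions}

Let $\cR^1,\dots,\cR^K$ be knockoff filters, versions of dBH, or any other procedures that are calibrated in the sense of Definition~\ref{def:cal}. The analyst names a minimum list length $r$, and shorter lists are discarded. Our main results, Theorems~\ref{thm:fdr} and~\ref{thm:oracle}, show that the cSelect rejection set $\cR^\cs$ is valid and that, with suitable tuning,
\begin{equation}\label{eq:informal}
\EE\,\phi(|\cR^\cs|)\ \ge\ \max_k\EE\,\phi(|\cR^k|)-o(1)
\qquad\text{whenever}\qquad (1+\|\mu\|_C)\log^2K=o(\alpha r).
\end{equation}
Here $\phi$ is any $[0,1]$-valued measure of success that the analyst specifies and that vanishes below $r$. Theorem~\ref{thm:tpr} gives a version for the true positive rate.

For $m_1$ effects of bounded size and random signs, $\|\mu\|_C$ is of order at most $\sqrt{m_1}$ in \emph{every} design, while $r$ may be almost as large as $m_1$. The finite-sample bound also covers sparse MCC problems with arbitrary signs.

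The proof has two parts. First, conditional calibration makes FDR control robust to selection: a choice made from a barely perturbed copy of the data hardly inflates the FDR. Second, repeated perturbation produces a chain of data sets, each distributed almost like the original. An online learning algorithm, run backward along this chain, picks a procedure that does well on the real data. Neither part needs the procedures to be stable or their rejection counts to concentrate.

Section~\ref{sec:review} reviews knockoffs and conditional calibration, and Section~\ref{sec:method} develops the method. Section~\ref{sec:modelx} treats the model-X setting and selection with hidden variables. Section~\ref{sec:limits} shows that neither the condition $\|\mu\|_C=o(r)$ nor calibration can be dropped. Section~\ref{sec:summary} concludes.

\section{Review: calibration, dBH and knockoffs}\label{sec:review}

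\subsection{Calibrated procedures}

We write $\cD$ for the data. In the fixed-X setting above, $\cD=y$. In the model-X setting, $\cD=(X,y)$ has i.i.d.\ rows, the covariate distribution is known, and $H_j$ states that $y$ is independent of $X_j$ given $X_{-j}$. Following \citet{LFL}, put
\[
S_j=(X_{-j}^\tran y,\ \|y\|^2)\quad\text{(fixed-X)},\qquad S_j=(X_{-j},\ y)\quad\text{(model-X)}.
\]
Under $H_j$, the law of $\cD$ given $S_j$ is known. For a rejection set $\cR$, define the truncated set $\cR_r$ to be $\cR$ if $|\cR|\ge r$ and empty otherwise.

\begin{defi}\label{def:cal}
A procedure $\cR$ is \emph{calibrated} at level $\alpha$ if, for each $r\in\{1,\dots,m\}$, there are statistics $b_1(\cD),\dots,b_m(\cD)$, called budgets, such that
\[
\text{(i)}\ \ \EE_{H_j}[\DP_j(\cR_r)\mid S_j]\le\EE_{H_j}[b_j\mid S_j],\qquad
\text{(ii)}\ \ \sum_{j=1}^m b_j\le\alpha,\qquad
\text{(iii)}\ \ 0\le b_j\le\frac1r.
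\]
\end{defi}

Taking $r=1$ shows that a calibrated procedure is valid. Condition (i) is the conditional calibration of \citet{FL}, with data-dependent budgets as in \citet{LFL}. Those papers bound the total null budget in expectation, whereas (ii) holds for every data set. Condition (iii) says that no budget exceeds the most that its hypothesis could spend.

\subsection{Finding budgets}

A knockoff filter computes feature statistics $W=(W_1,\dots,W_m)$ from the data and a knockoff matrix $\tilde X$. Swapping $X_j$ with $\tilde X_j$ changes $W$ to $W^{(j)}$, the vector with its $j$th sign reversed. In the fixed-X setting, $W$ depends on $y$ only through $[X\ \tilde X]^\tran y$ and $\|y\|$. The filter rejects $\cR^\kn(W)=\{j:W_j\ge\hat w(W)\}$, where $\hat w(W)$ is the smallest nonzero $w\in\{|W_1|,\dots,|W_m|\}$ with
\begin{equation}\label{eq:kn}
1+|\{i:W_i\le-w\}|\le\alpha\,|\{i:W_i\ge w\}|.
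\end{equation}
It rejects nothing if there is no such $w$. The next result recasts known arguments. For knockoffs it is the leave-one-out argument of \citet{BCS}.

\begin{prop}\label{prop:cal}
Every fixed-X or model-X knockoff filter is calibrated. So is dBH with conditioning statistics $S_j$.
\end{prop}

\begin{proof}
The proof of Theorem~1 of \citet{FL} shows that dBH, including its pruning step, satisfies $\EE_{H_j}[\DP_j\mid S_j]\le\alpha/m$. We may therefore take $b_j=\alpha/m$.

For knockoffs, $(W,S_j)$ and $(W^{(j)},S_j)$ have the same law under $H_j$. In the model-X setting this holds because the swap preserves both $S_j$ and the law of $(X,\tilde X,y)$ \citep{CFJL}. In the fixed-X setting, reflect $y$ in the hyperplane orthogonal to $X_j-\tilde X_j$. The reflection exchanges $X_j$ with $\tilde X_j$ and fixes all other columns of $[X\ \tilde X]$. It thus preserves $S_j$ and the null law of $y$, and it sends $W$ to $W^{(j)}$. (If $X_j=\tilde X_j$, then $W_j=0$ and the claim is trivial.) Hence
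\[
b_j=\EE\big[\DP_j\big(\cR^\kn_r(W^{(j)})\big)\mid\cD\big]
\]
satisfies (i) and (iii).

For (ii), let $\mathcal B=\{j:j\in\cR^\kn(W^{(j)})\}$ and $\hat w_j=\hat w(W^{(j)})$, so that $W_j\le-\hat w_j$ for $j\in\mathcal B$. Suppose $i,j\in\mathcal B$ and $\hat w_i\le\hat w_j$. Then $W_i$ and $W_j$ are both at most $-\hat w_i$, so $W^{(i)}$ and $W^{(j)}$ give the same counts in \eqref{eq:kn} at $w=\hat w_i$. This forces $\hat w_j=\hat w_i$. Writing $w$ for the common threshold, we obtain for each $j\in\mathcal B$
\[
|\mathcal B|\le|\{i:W_i\le-w\}|=1+|\{i:W^{(j)}_i\le-w\}|\le\alpha\,|\cR^\kn(W^{(j)})|.
\]
Therefore $\sum_{j\in\mathcal B}1/|\cR^\kn(W^{(j)})|\le\alpha$.
\end{proof}

\section{Our method: calibrated selection}\label{sec:method}

Fix $r$ and a library of $K\ge2$ procedures $\cR^1,\dots,\cR^K$, each calibrated at level $\alpha$, with budgets $b_j^k$.

\subsection{A selection inequality}

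A \emph{selection rule} is a random index $\hk$ that, given $\cD$, is independent of the random seeds used to run the library on $\cD$. Let $w_k(\cD)=\PP(\hk=k\mid\cD)$. Define the \emph{sensitivity} of the rule as
\[
\cJ=\sum_{j\in\cH_0}\sum_{k=1}^K\EE\,\Var\big(\sqrt{w_k}\mid S_j\big).
\]
It measures how much the choice changes when the null variables are resampled one at a time.

\begin{lemma}\label{lem:transfer}
Let $f_j^k$ and $g_j^k$ be statistics with values in $[0,1/r]$. Suppose $\EE[f_j^k\mid S_j]\le\EE[g_j^k\mid S_j]$ for all $j\in\cH_0$ and all $k$. Then
\[
\Big(\EE\sum_{j\in\cH_0}f_j^\hk\Big)^{1/2}\le\Big(\EE\sum_{j\in\cH_0}g_j^\hk\Big)^{1/2}+2\sqrt{\cJ/r}.
\]
\end{lemma}

\begin{proof}
For an array of statistics $z=(z_{jk})$, define a seminorm by $\|z\|_f^2=\sum_{j\in\cH_0}\sum_k\EE[z_{jk}^2f_j^k]$, and define $\|z\|_g$ likewise. Put $a_{jk}=\sqrt{w_k}$ and $\bar a_{jk}=\EE[\sqrt{w_k}\mid S_j]$. Both seminorms of $a-\bar a$ are at most $\sqrt{\cJ/r}$. Since $\bar a_{jk}$ is a function of $S_j$, we also have $\|\bar a\|_f\le\|\bar a\|_g$. Thus
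\[
\|a\|_f\le\|\bar a\|_f+\sqrt{\cJ/r}\le\|\bar a\|_g+\sqrt{\cJ/r}\le\|a\|_g+2\sqrt{\cJ/r}.\qedhere
\]
\end{proof}

\begin{thm}[Selection inequality]\label{thm:select}
Every selection rule satisfies
\[
\FDR(\cR_r^\hk)\le\big(\sqrt\alpha+2\sqrt{\cJ/r}\big)^2.
\]
\end{thm}

\begin{proof}
Apply Lemma~\ref{lem:transfer} with $f_j^k=\EE[\DP_j(\cR_r^k)\mid\cD]$ and $g_j^k=b_j^k$. By (ii), $\sum_jb_j^\hk\le\alpha$ whichever index is chosen.
\end{proof}

The sensitivity need only be small compared with $\alpha r$, so $\hk$ may depend strongly on the data.

\subsection{The procedure}

The method has one further input, a tolerance $\ep\in(0,1/2]$. Set
\begin{equation}\label{eq:tuning}
h=\frac{48\log K}{\ep^2\alpha r},\qquad T=\Big\lceil\frac{\log K}{2\ep^2}\Big\rceil,\qquad \tau=\frac{24\log^2K}{\ep^4\alpha r}.
\end{equation}
We require $\tau\le1$. Note that $h\le\tau$ and $(T-1)h\le\tau$.

\emph{Ingredient 1: Scores.} Running the library on a data set $\cD$ produces scores $u(\cD)=(u_1,\dots,u_K)\in[0,1]^K$. These may be any fixed functions of the data and the $K$ outputs. Examples are $u_k=\phi(|\cR_r^k|)$, as in \eqref{eq:informal}, and the relative length $u_k=|\cR_r^k|/(1\vee\max_l|\cR^l|)$.

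\emph{Ingredient 2: A perturbation of the data.} Let $v_j$ be the residual of $X_j$ on $X_{-j}$, scaled to unit length, and let $V=(v_1,\dots,v_m)$. Then $V^\tran V=C$, and
\[
A=C^{-1/2}V^\tran y\sim\cN(\sigma C^{-1/2}\mu,\ \sigma^2I_m)
\]
is independent of $\hs$. Let $B=e^{-hC}$ and $\Gamma=(I-B^2)^{1/2}$. One perturbation step replaces $y$ by
\begin{equation}\label{eq:kernel}
y'=VC^{-1/2}A'+\sqrt\nu\,\hs'U,\qquad A'=BA+\hs\,\Gamma\xi,\qquad \hs'=\hs\exp\big(\sqrt{h/\nu}\,\xi_0\big).
\end{equation}
Here $\xi\sim\cN(0,I_m)$, $\xi_0\sim\cN(0,1)$, and $U$ is a uniform unit vector orthogonal to the columns of $X$. All three are drawn independently. The step adds the most noise along the leading eigenvectors of $C$, which are the directions that move many test statistics at once.

\begin{defi}[cSelect]\label{def:cs}
Given the data $\cD_0=\cD$:
\begin{enumerate}
\item Draw $L$ uniformly from $\{0,\dots,T-1\}$. Apply the perturbation repeatedly to obtain $\cD_1,\dots,\cD_L$, and run the library on each with fresh seeds.
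\item Draw $\hk$, giving $k$ probability proportional to $\exp\{\sqrt{8\log K/T}\,\sum_{t=1}^Lu_k(\cD_t)\}$.
\item Toss an independent coin. With probability $1-\ep$, report $\cR^\cs=\cR_r^\hk(\cD)$, which scores $u^\cs=u_\hk(\cD)$. Otherwise report $\cR^\cs=\emptyset$, which scores $u^\cs=0$.
\end{enumerate}
\end{defi}

The method runs the library at most $T$ times. The perturbed data serve only to choose $\hk$, and the reported list is computed from the original data.

The next two lemmas are proved in Appendix~\ref{app}. The first says that one step makes every selection rule insensitive. The second says that the whole chain stays close in law to the real data.

\begin{lemma}\label{lem:smooth}
Let $h\le1$. If $\hk$ is a function of $\cD_1$ and independent random numbers, then $\cJ\le3\log K/h$ for all $X$, $\beta$ and $\sigma$.
\end{lemma}

\begin{lemma}\label{lem:drift}
For $0\le t<T$, the total variation distance between the laws of $\cD_t$ and $\cD$ satisfies
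\[
\TV(\cD_t,\cD)\le\frac{\Delta+13\sqrt\tau}2,\qquad\text{where}\qquad
\Delta=\big\|(I-e^{-\tau C})C^{-1/2}\mu\big\|\le\tau\|\mu\|_C.
\]
\end{lemma}

\begin{thm}\label{thm:fdr}
For all $X$, $\beta$ and $\sigma$, we have $\FDR(\cR^\cs)\le\alpha$.
\end{thm}

\begin{proof}
The index $\hk$ depends on the data only through $\cD_1$. Lemma~\ref{lem:smooth} and \eqref{eq:tuning} give
\begin{equation}\label{eq:J}
2\sqrt{\cJ/r}\le\ep\sqrt\alpha/2.
\end{equation}
By Theorem~\ref{thm:select}, $\FDR(\cR^\cs)\le(1-\ep)(1+\ep/2)^2\alpha\le\alpha$.
\end{proof}

\subsection{The oracle inequality}

\begin{thm}[Oracle inequality]\label{thm:oracle}
For all $X$, $\beta$ and $\sigma$, every library and every choice of scores,
\[
\EE\,u^\cs\ \ge\ \max_k\EE\,u_k(\cD)-\Gap,\qquad\text{where}\qquad \Gap=2\ep+\Delta+13\sqrt\tau.
\]
\end{thm}

\begin{proof}
Consider the full chain $\cD_0,\dots,\cD_{T-1}$, and let $d=\max_{t<T}\TV(\cD_t,\cD)$. Define probability vectors $p_t$ by
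\[
p_{t,k}\ \propto\ \exp\Big\{\sqrt{8\log K/T}\sum_{s=t+1}^{T-1}u_k(\cD_s)\Big\}.
\]
These are the exponential weights of a learner who sees the scores in the order $t=T-1,\dots,0$. The standard regret bound \citep[Theorem~2.2]{CL} holds for every sequence of scores in $[0,1]^K$. It gives, for every $k$,
\begin{equation}\label{eq:hedge}
\frac1T\sum_{t=0}^{T-1}\langle p_t,u(\cD_t)\rangle\ \ge\ \frac1T\sum_{t=0}^{T-1}u_k(\cD_t)-\sqrt{\frac{\log K}{2T}}.
\end{equation}
The last term is at most $\ep$.

The chain is Markov and time-homogeneous. Hence $(\cD_t,\dots,\cD_{T-1})$ and $(\cD_0,\dots,\cD_{T-1-t})$ arise by applying the same kernel to $\cD_t$ and to $\cD_0$, and their laws are within $d$ in total variation. It follows that
\[
\EE\langle p_t,u(\cD_t)\rangle\le\EE[u_\hk(\cD)\mid L=T-1-t]+d,\qquad \EE\,u_k(\cD_t)\ge\EE\,u_k(\cD)-d.
\]
Taking expectations in \eqref{eq:hedge}, and recalling that $L$ is uniform, we get
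\begin{equation}\label{eq:otb}
\EE\,u_\hk(\cD)\ge\max_k\EE\,u_k(\cD)-\ep-2d.
\end{equation}
The coin in step 3 costs at most $\ep$, and Lemma~\ref{lem:drift} bounds $d$.
\end{proof}

To obtain \eqref{eq:informal}, suppose $(1+\|\mu\|_C)\log^2K\le q\alpha r$ with $q\to0$, and take $\ep=q^{1/6}$. Then $\tau$ and $\Delta$ are at most $24q^{1/3}$, so $\Gap=O(q^{1/6})$. The next result describes some regimes in which the gap vanishes.

\begin{cor}\label{cor:designs}
Fix $\alpha$ and $\gamma\in(0,1]$, and let $m\to\infty$. Suppose $m_1\asymp m^\gamma$, $\max_j|\mu_j|\le\log m$ and $K\le m^{O(1)}$. Take $\ep=1/\log m$ and $r=\lceil m^{\gamma'}\rceil$, for any fixed $\gamma'\in(\gamma/2,\gamma)$. Then $r=o(m_1)$, and:
\begin{enumerate}
\item[(a)] For every sequence of designs, the average of $\Gap$ over the $2^{m_1}$ sign patterns of the non-null effects tends to zero.
\item[(b)] For all sign patterns, $\Gap\to0$ if the submatrix of $C$ indexed by the non-nulls has largest eigenvalue $m^{o(1)}$.
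\item[(c)] For all sign patterns, $\Gap\to0$ in the MCC design if $\gamma<1$.
\end{enumerate}
\end{cor}

\begin{proof}
We have $\tau=O(m^{-\gamma'}\log^6m)$ and $\tau\|\mu\|=O(m^{\gamma/2-\gamma'}\log^7m)$. Part (b) now follows from $\Delta\le\tau\|\mu\|_C$. So does (a), because $C$ has unit diagonal and hence $\|\mu\|_C^2$ averages to $\|\mu\|^2$.

In (c), $C$ has eigenvalue $(m+1)/2$ on $\one$ and eigenvalue $1/2$ on its orthogonal complement. Use $1-e^{-\tau\lambda}\le1$ for the first and $1-e^{-\tau\lambda}\le\tau\lambda$ for the second. With $\bar\mu=m^{-1}\sum_j\mu_j=O(m^{\gamma-1}\log m)$, this gives $\Delta^2\le2\bar\mu^2+\tau^2\|\mu\|^2/2\to0$.
\end{proof}

\begin{remark}
Parts (b) and (c) cover both designs in Example~\ref{ex:mcc}. The library may also contain a polynomially large grid of knockoff matrices and lasso penalties. This addresses a question in \citet[Appendix~A.3]{LFL}, who note that cross-validation cannot be used to tune fixed-X knockoffs and ask for an efficient substitute. More generally, take any countable family of calibrated methods and let the library consist of its first $m$ members. In the regimes above, one valid procedure then asymptotically scores as well as each member of the family.
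\end{remark}

\subsection{Counting true discoveries}

Scores must be observable, so they cannot count true discoveries directly. However, the budgets provide an estimate of the false ones. Let $N\ge r$ be the longest list that the analyst would find useful. Put $N_k=N\vee|\cR_r^k|$ and, with the convention $0/0=0$,
\[
f_j^k=\EE\bigg[\frac{\one\{j\in\cR_r^k\}}{N_k}\,\Big|\,\cD\bigg],\qquad
g_j^k=b_j^k\bigg(1\wedge\frac{\EE_{H_j}[f_j^k\mid S_j]}{\EE_{H_j}[b_j^k\mid S_j]}\bigg),\qquad
s_k=\frac{|\cR_r^k|}{N_k}-\sum_{j=1}^mg_j^k.
\]
Since $s_k\in[-\alpha,1]$, we may use the scores $u_k=(s_k+\alpha)/(1+\alpha)$. Let $\omega_k=\sum_{j\notin\cH_0}\EE\,b_j^k\le\alpha$ be the budget that procedure $k$ wastes on non-null variables.

\begin{thm}\label{thm:tpr}
With these scores, cSelect is valid and, if $m_1\ge1$,
\[
\TPR(\cR^\cs)\ \ge\ \max_k\Big\{\EE\big[\TPP(\cR^k)\one\{|\cR^k|\le N\}\big]-\frac N{m_1}\,\omega_k\Big\}-\frac{r+3N\,\Gap}{m_1}.
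\]
\end{thm}

\begin{proof}
Validity is Theorem~\ref{thm:fdr}. Let $Y_k=|\cR_r^k\setminus\cH_0|/N_k$. Since $f_j^k\le\EE[\DP_j(\cR_r^k)\mid\cD]$, condition (i) gives $\EE[f_j^k\mid S_j]=\EE[g_j^k\mid S_j]$ for $j\in\cH_0$. Therefore
\[
\EE\,s_k=\EE\,Y_k-\sum_{j\notin\cH_0}\EE\,g_j^k\ge\EE\,Y_k-\omega_k.
\]
Next let $F=\EE\sum_{j\in\cH_0}f_j^\hk$ and $G=\EE\sum_{j\in\cH_0}g_j^\hk\le\alpha$. Lemma~\ref{lem:transfer} and \eqref{eq:J} give $F-G\le\ep\alpha+\ep^2\alpha/4\le2\ep$. Hence $\EE\,Y_\hk\ge\EE\,s_\hk-2\ep$. By \eqref{eq:otb}, $\EE\,s_\hk\ge\max_k\EE\,s_k-2(\Gap-\ep)$. Combining these bounds,
\[
(1-\ep)\,\EE\,Y_\hk\ge\max_k(\EE\,Y_k-\omega_k)-3\,\Gap.
\]
To finish, note that $m_1\TPR(\cR^\cs)\ge N(1-\ep)\EE\,Y_\hk$ and $NY_k\ge m_1\TPP(\cR^k)\one\{|\cR^k|\le N\}-r$.
\end{proof}

For dBH, $\omega_k=\alpha m_1/m$. For knockoffs, $\omega_k$ comes only from non-null variables whose statistic is negative and large enough to be rejected if its sign were reversed. In the regimes of Corollary~\ref{cor:designs} with $N=O(m_1)$, cSelect therefore asymptotically attains the TPR of every member with $\omega_k\to0$ and $\PP(|\cR^k|>N)\to0$.

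\section{Model-X selection and hidden variables}\label{sec:modelx}

Theorem~\ref{thm:select} and inequality \eqref{eq:otb} do not use the linear model. We give two further applications.

\subsection{Gaussian covariates}

Suppose the rows $x_i$ of $X$ are $\cN(0,\Omega^{-1})$ with $\Omega$ known, and let $n$ and $m$ be arbitrary. Let $\Lambda$ be the diagonal part of $\Omega$ and redefine $C=\Lambda^{-1/2}\Omega\Lambda^{-1/2}$. Then $A_i=C^{1/2}\Lambda^{1/2}x_i\sim\cN(0,I_m)$. Define model-X cSelect by replacing \eqref{eq:kernel} with the step
\[
A_i'=BA_i+\Gamma\xi_i\quad(i=1,\dots,n),\qquad y'=y,
\]
where $B$ and $\Gamma$ are defined from $C$ as before and the $\xi_i$ are independent $\cN(0,I_m)$ vectors.

\begin{thm}\label{thm:modelx}
Model-X cSelect has $\FDR\le\alpha$ for every conditional law of the response. Suppose further that $y_i\mid x_i\sim\cN(x_i^\tran\beta,\sigma^2)$, and put $\mu=\sqrt n\,\Lambda^{-1/2}\beta/\sigma$. Then Theorems~\ref{thm:oracle} and~\ref{thm:tpr} hold with
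\[
\Gap=2\ep+\Delta+\tau\|\mu\|^2\sqrt{2/n}.
\]
\end{thm}

The proof is in Appendix~\ref{app:modelx}. When $\|\mu\|^2=O(n)$, the last term is $O(\tau\|\mu\|)$, so the conclusions of Corollary~\ref{cor:designs} carry over.

\subsection{Hiding a few variables}

An analyst may prefer to choose a procedure by inspection. For this, it suffices to hide a few variables while choosing. Form a set $M$ by including each variable independently with probability $\delta\in(0,1)$. In the model-X setting, show the analyst $(M,X_{-M},y)$. In the fixed-X setting, show the analyst $(M,X,X_{-M}^\tran y,\|y\|^2)$. The chosen procedure is then run on all the data.

\begin{thm}\label{thm:mask}
For any covariate distribution or fixed design, and any index $\hk$ chosen from this information,
\[
\FDR(\cR_r^\hk)\le\Big(\sqrt\alpha+2\sqrt{\log K/(\delta r)}\Big)^2.
\]
\end{thm}

\begin{proof}
Let $M_j=\one\{j\in M\}$. The probability $w_k^{(j)}=\PP(\hk=k\mid\cD,M_j=1)$ is a function of $S_j$. Condition on $\cD$, and write $\mathrm{MI}$ for mutual information. Since the $M_j$ are independent,
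\[
\log K\ge\mathrm{MI}(\hk;M)\ge\sum_j\mathrm{MI}(\hk;M_j)\ge\delta\sum_j\mathrm{KL}(w^{(j)}\,\|\,w)\ge\delta\sum_{j,k}\Big(\sqrt{w_k^{(j)}}-\sqrt{w_k}\Big)^2.
\]
Conditional expectation minimizes mean squared error, so $\cJ\le\log K/\delta$. Now apply Theorem~\ref{thm:select}.
\end{proof}

\section{Two limits on any selection method}\label{sec:limits}

We return to the fixed-X model and use the score $\one\{|\cR|\ge r\}$. Both results below apply to every valid procedure, whether or not it reports a list from the library.

\subsection{The signal condition is sharp}

For fixed $K$ and $\alpha$, statement \eqref{eq:informal} requires $r\to\infty$ and $\|\mu\|_C=o(r)$. The second requirement cannot be relaxed to $\|\mu\|_C\le cr$, however small $c$ is.

\begin{thm}\label{thm:sharp}
For every $c>0$ there is $g>0$ such that the following holds for all large $r$. There are a design and two calibrated procedures such that, for every valid $\cR$, some $\mu$ with $\|\mu\|_C\le cr$ has
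\[
\PP(|\cR|\ge r)\le\max_{k=1,2}\PP(|\cR^k|\ge r)-g.
\]
\end{thm}

\begin{proof}
Take $m=r$, $n=2m$ and $X^\tran X=C^{-1}$, where $C=(1-1/m)\one\one^\tran+I/m$. Let $\cR^1$ reject everything if all $m$ upper one-sided $t$-tests reject at level $\alpha$, and reject nothing otherwise. Define $\cR^2$ likewise with the lower tests. Under $H_j$, the $j$th $t$-statistic is independent of $S_j$, so both procedures are calibrated with $b_j=\alpha/m$.

Let $\sigma=1$ and $\mu=\pm c\one$, so that $\|\mu\|_C\le cr$. All $t$-statistics are uniformly within $o_P(1)$ of a single $\cN(\pm c,1)$ variable. The procedure with the correct sign therefore rejects with probability tending to $\Phi(c-z_\alpha)$, where $z_\alpha$ is the upper $\alpha$ quantile of $\cN(0,1)$.

If $\cR$ is valid, then $\one\{\cR\ne\emptyset\}$ is a level-$\alpha$ test of $\mu=0$. The submodel $\mu=s\one$ is a normal location model with information $\one^\tran C^{-1}\one\to1$. By the Neyman--Pearson lemma, the average power of the test at $s=\pm c$ is at most
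\[
\Phi(c-z_{\alpha/2})+\Phi(-c-z_{\alpha/2})+o(1).
\]
The limit is the power of the two-sided $z$-test, which is strictly less than $\Phi(c-z_\alpha)$. Take $g$ to be half the difference.
\end{proof}

\subsection{FDR control alone is not enough}

One might hope to prove \eqref{eq:informal} for every library of valid procedures. This fails even for an orthogonal design, a library of fixed size and $\|\mu\|_C\ll r$.

\begin{thm}\label{thm:valid-only}
For every $\alpha,\kappa\in(0,1)$ there are constants $K$ and $c'$ such that the following holds for all large $r$. In an orthogonal design with $m=Kr$ and $n=2m$, there are $K$ valid procedures such that, for every valid $\cR$, some $\mu$ with $\|\mu\|_C\le c'r^{1/4}$ has
\[
\max_k\PP(|\cR^k|\ge r)\ge1-\kappa\qquad\text{and}\qquad\PP(\cR\ne\emptyset)\le\alpha+\kappa.
\]
\end{thm}

The proof is in Appendix~\ref{app:valid}. Each procedure there rejects a long list on the strength of one test with a bounded amount of evidence. Choosing among $K$ such tests carries the usual multiplicity cost, however long the lists are. Theorems~\ref{thm:fdr} and~\ref{thm:oracle} show that calibrated procedures cannot behave in this way.

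\section{Summary}\label{sec:summary}

Conditional calibration gives a stronger guarantee than FDR control, because it survives data-driven selection. When discoveries are numerous, an analyst can keep finite-sample FDR control and asymptotically match the best of dBH and a large library of knockoff filters. In the regimes of Corollary~\ref{cor:designs}, this holds for every design and almost all signs of the effects.

The results have limitations. The constants in \eqref{eq:tuning} are large, and we make no claim about performance at practical problem sizes. The method is randomized, and its power guarantee needs a rough guess of the number of signals in order to set $r$ and $N$. It does not address the case of few discoveries, for which cKnockoff was designed. We also have not shown that cKnockoff satisfies condition (iii) of Definition~\ref{def:cal}. A single method covering both regimes remains to be found.

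\appendix

\section{Deferred proofs}\label{app}

\subsection{Proof of Lemma~\ref{lem:smooth}}\label{app:smooth}

Write $\ell=\log\hs$. After averaging over $U$ and all later randomness,
\[
w_k(A,\ell)=\EE[\psi_k(A',\hs')\mid A,\ell]
\]
for some functions $\psi_k\ge0$ with $\sum_k\psi_k=1$. Given $(A,\ell)$, the pair $(A',\log\hs')$ is a nondegenerate Gaussian vector. So each $w_k$ is smooth, and it is either positive everywhere or identically zero. Discard the indices of the second kind and put $a_k=\sqrt{w_k}$. Let $q_j$ be the $j$th column of $C^{1/2}$, so that $\|q_j\|=1$ and $\sum_jq_jq_j^\tran=C$. In Steps 1 and 2, expectations are conditional on $(A,\ell)$.

\emph{Step 1: The derivative in $A$.} Let $\bar\xi_k=\EE[\xi\psi_k]/w_k$. By Jensen's inequality,
\[
e^{\|\bar\xi_k\|^2}\le\EE\big[e^{\langle\bar\xi_k,\xi\rangle}\psi_k\big]/w_k\le e^{\|\bar\xi_k\|^2/2}/w_k.
\]
Hence $\sum_kw_k\|\bar\xi_k\|^2\le2\sum_kw_k\log(1/w_k)\le2\log K$. Differentiating the Gaussian density gives
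\[
\hs\nabla_Aa_k=\tfrac12\sqrt{w_k}\,B\Gamma^{-1}\bar\xi_k.
\]
The matrices $B,\Gamma,C$ commute. An eigenvalue $\lambda$ of $C$ corresponds to the eigenvalue $\lambda/(e^{2h\lambda}-1)\le1/(2h)$ of $CB^2\Gamma^{-2}$. Therefore
\begin{equation}\label{eq:gradA}
\sum_k\sum_{j=1}^m\hs^2\langle q_j,\nabla_Aa_k\rangle^2\le\frac{\log K}{4h}.
\end{equation}

\emph{Step 2: The derivative in $\ell$.} We have $\partial_\ell w_k=\EE[\psi_k\zeta]$, where $\zeta=\|\xi\|^2-m+\sqrt{\nu/h}\,\xi_0$. By Cauchy--Schwarz, $(\partial_\ell w_k)^2\le w_k\EE[\psi_k\zeta^2]$. Thus
\begin{equation}\label{eq:gradl}
\sum_k(\partial_\ell a_k)^2\le\frac{\EE\zeta^2}4=\frac{2m+\nu/h}4\le\frac{3\nu}{4h},
\end{equation}
using $m\le\nu$ and $h\le1$.

\emph{Step 3: The conditional variances.} Fix $j\in\cH_0$. Let $\eta=v_j^\tran y=q_j^\tran A$, and let $t_j=\eta/\hs$ be the $t$-statistic. Conditioning on $S_j$ fixes $A-\eta q_j$ and $\rho^2=\eta^2+\nu\hs^2$. Given $S_j$, the variable $\eta$ is one coordinate of a uniform point on the sphere of radius $\rho$ in $\RR^{\nu+1}$, and $a_k$ is a function of $\eta$ alone.

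The Poincar\'e constant of this sphere is $\rho^2/\nu$. The squared spherical gradient of $a_k$ is $(1-\eta^2/\rho^2)(da_k/d\eta)^2$. Hence
\[
\Var(a_k\mid S_j)\le\EE\big[\hs^2(da_k/d\eta)^2\mid S_j\big].
\]
(To handle the poles, clip $\eta$ to a compact subinterval of $(-\rho,\rho)$ and pass to the limit, using $0\le a_k\le1$.) Since $d\ell/d\eta=-\eta/(\nu\hs^2)$, we have
\[
\hs\,\frac{da_k}{d\eta}=\hs\langle q_j,\nabla_Aa_k\rangle-\frac{t_j}\nu\,\partial_\ell a_k.
\]
Also $\sum_{j\in\cH_0}\EE\,t_j^2/\nu^2\le m/(\nu(\nu-2))\le4/(3\nu)$, because $\nu\ge m\ge8$. Minkowski's inequality, \eqref{eq:gradA} and \eqref{eq:gradl} now give
\[
\sqrt\cJ\le\sqrt{\frac{\log K}{4h}}+\sqrt{\frac1h}\le\Big(\frac12+\frac1{\sqrt{\log2}}\Big)\sqrt{\frac{\log K}h}\le\sqrt{\frac{3\log K}h}.
\]
This proves the lemma. \qed

\subsection{Proof of Lemma~\ref{lem:drift}}

By scaling we may take $\sigma=1$. Put $\theta=C^{-1/2}\mu$. At every step the direction of the residual is uniform and independent of $(A_t,\hs_t)$. It therefore suffices to compare $(A_t,\hs_t)$ with $(A,\hs)$.

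\emph{The variance estimator.} We have $\log\hs_t=\log\hs+G_t$, where $G_t\sim\cN(0,th/\nu)$ is independent of $\hs$. The density of $\log\hs$ has logarithmic derivative $\nu(1-\hs^2)$, whose second moment is $2\nu$. A shift by $g$ thus changes the law of $\log\hs$ by at most $|g|\sqrt{2\nu}/2$ in total variation. Averaging over $G_t$ and using $th\le\tau$ gives $\TV(\hs_t,\hs)\le\sqrt{\tau/2}$.

For $s\le t$, put $v=sh/\nu\le1/\nu\le1/8$. Using $e^{8v}\le1+8(e-1)v\le e$ and $e^{2v}\ge1+2v$, we get
\begin{equation}\label{eq:sig}
\EE(\hs_s^2-1)^2=(1+2/\nu)e^{8v}-2e^{2v}+1\le(8e-12)v+2e/\nu\le16/\nu.
\end{equation}

\emph{The fitted values.} Given $\hs_0,\dots,\hs_t$, we have $A_t\sim\cN(B^t\theta,I+E)$, where
\[
E=\sum_{s=0}^{t-1}(\hs_s^2-1)B^{2(t-1-s)}(I-B^2).
\]
Let $\lambda_i$ be the eigenvalues of $C$ and $E_i$ the corresponding eigenvalues of $E$. Each $E_i$ is a combination of the variables $\hs_s^2-1$ with nonnegative weights, whose sum is $1-e^{-2th\lambda_i}\le1\wedge2\tau\lambda_i$. By \eqref{eq:sig} and $\sum_i\lambda_i=m\le\nu$,
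\[
\EE\sum_iE_i^2\le\frac{16}\nu\sum_i2\tau\lambda_i\le32\tau.
\]
The squared Hellinger affinity of $\cN(0,1+E_i)$ and $\cN(0,1)$ is $2\sqrt{1+E_i}/(2+E_i)\ge1-E_i^2$. Affinities multiply over independent coordinates, and $\TV^2$ is at most one minus the squared affinity. So replacing the covariance $I+E$ by $I$ costs at most $(\sum_iE_i^2)^{1/2}$ in total variation. Replacing the mean $B^t\theta$ by $\theta$ then costs at most $\|(I-B^t)\theta\|/\sqrt{2\pi}\le\Delta/2$.

Hence the law of $(A_t,\hs_t)$ is within $\Delta/2+\sqrt{32\tau}$ of the product of $\cN(\theta,I)$ and the law of $\hs_t$. That product is within $\sqrt{\tau/2}$ of the law of $(A,\hs)$. The claim follows because $\sqrt{32}+\sqrt{1/2}<13/2$. Finally, $\Delta\le\tau\|\mu\|_C$ because $1-e^{-\tau\lambda}\le\tau\lambda$. \qed

\subsection{Proof of Theorem~\ref{thm:modelx}}\label{app:modelx}

Define $a_k$ and $q_j$ as in Appendix~\ref{app:smooth}. For $j\in\cH_0$, the entries of $X_j$ given $S_j$ are independent Gaussians with variance $1/\Omega_{jj}$. Changing $x_{ij}$ by one conditional standard deviation changes $A_i$ by $q_j$. The Gaussian Poincar\'e inequality gives
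\[
\cJ\le\EE\sum_k\sum_{j=1}^m\sum_{i=1}^n\langle q_j,\nabla_{A_i}a_k\rangle^2\le\frac{\log K}{4h}.
\]
The last inequality is Step 1 of Appendix~\ref{app:smooth}, applied with $y$ fixed, $\hs=1$, and $I_n\otimes C$ in place of $C$. Thus \eqref{eq:J} holds, and FDR control follows as in Theorem~\ref{thm:fdr}.

In the linear model, $x_i^\tran\beta=\sigma A_i^\tran\theta$ with $\theta=C^{-1/2}\mu/\sqrt n$. After $t<T$ steps the rows are still i.i.d.\ and jointly Gaussian. The perturbed covariates $A_{i,t}$ are $\cN(0,I)$, and
\[
y_i\mid A_{i,t}\sim\cN\big(\sigma A_{i,t}^\tran B^t\theta,\ \sigma^2(1+v)\big),\qquad 0\le v=\|\theta\|^2-\|B^t\theta\|^2\le2\tau\|\mu\|^2/n.
\]
The Kullback--Leibler divergence of the law of $\cD_t$ from that of $\cD$ is therefore
\[
\frac n2\big\{\|(I-B^t)\theta\|^2+v-\log(1+v)\big\}\le\frac{\Delta^2}2+\frac{\tau^2\|\mu\|^4}n.
\]
Pinsker's inequality gives $2\,\TV(\cD_t,\cD)\le\Delta+\tau\|\mu\|^2\sqrt{2/n}$. Use this in place of Lemma~\ref{lem:drift} in the proofs of Theorems~\ref{thm:oracle} and~\ref{thm:tpr}. \qed

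\subsection{Proof of Theorem~\ref{thm:valid-only}}\label{app:valid}

Choose constants in the following order. Take $x>2$ with $2/(x-2)^2\le(\alpha\wedge\kappa)/3$, and put $c^2=32x/\alpha$. Take $\pi\in(0,1)$ with $\alpha/\pi\le\alpha+\kappa/3$, and put $M=\exp\{c^4/(\pi(1-\pi)^4)\}$. Take $K$ with $2/K\le(\alpha\wedge\kappa)/3$ and $\sqrt{M/K}\le\kappa/3$. All limits below are as $r\to\infty$. Let $a=cr^{-1/4}$.

\emph{The library.} Take $X^\tran X=I$, so that $Z=X^\tran y/\sigma\sim\cN(\mu,I)$. Let $s=\hs/\sigma$. Split the variables into $K$ blocks of size $r$. In block $k$, let $\bar Z_k$ be the mean of the $Z_j$ and let $Q_k=\sum_j(Z_j-\bar Z_k)^2$. Procedure $\cR^k$ rejects all of block $k$ if
\[
\bar Z_k/s\ge a/2\qquad\text{and}\qquad Q_k/s^2\le r+x\sqrt r,
\]
and rejects nothing otherwise. Both conditions depend only on the $t$-statistics.

The variable $Q_k$ is noncentral $\chi^2_{r-1}$ with noncentrality $\zeta=\sum_j(\mu_j-\bar\mu_k)^2$, where $\bar\mu_k$ is the mean of $\mu$ over the block. Since $\nu=Kr$, the event $\mathcal G=\{|s^2-1|\le r^{-1/2}\}$ has probability at least $1-2/K$.

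\emph{Power.} Suppose $\mu_j=a$ throughout block $k$, so that $\zeta=0$. The first condition then holds with probability tending to one. On $\mathcal G$, for large $r$, the second holds if $Q_k\le r+(x-2)\sqrt r$. By Chebyshev's inequality, the block is rejected with probability at least $1-2/K-2/(x-2)^2-o(1)$. This exceeds $1-\kappa$ for large $r$.

\emph{Validity.} If block $k$ contains at most $\alpha r$ nulls, the false discovery proportion is always at most $\alpha$. Suppose it contains more, and consider two cases.

If $\bar\mu_k<a/4$, then rejection on $\mathcal G$ requires $\bar Z_k\ge a/3$ for large $r$. This has probability at most $\Phi(-a\sqrt r/12)=o(1)$.

If $\bar\mu_k\ge a/4$, the nulls alone give $\zeta\ge\alpha ra^2/16=2x\sqrt r$. Rejection on $\mathcal G$ requires $Q_k\le r-1+(x+2)\sqrt r$ for large $r$. The probability of this event decreases in $\zeta$. At $\zeta=2x\sqrt r$, Chebyshev's inequality bounds it by $2/(x-2)^2+o(1)$.

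In both cases, uniformly in $\mu$, the rejection probability is at most $2\alpha/3+o(1)$. So every $\cR^k$ is valid for large $r$.

\emph{No valid procedure can compete.} Let $\sigma=1$ and $a'=a/(1-\pi)$. Under the prior $\Pi_0$, the $\mu_j$ are independent, equal to $0$ with probability $\pi$ and to $a'$ otherwise. The prior $\Pi_k$ is the same, except that $\mu_j=a$ throughout block $k$. Let $P_0$ and $P_k$ be the corresponding marginal laws of the data.

With $P_0$-probability tending to one, $\max_j|Z_j|\le\log r$. On that event, uniformly in $j$,
\[
P_0(\mu_j=0\mid y)=\frac\pi{\pi+(1-\pi)e^{a'Z_j-a'^2/2}}=\pi+o(1).
\]
Every nonempty rejection set then has posterior expected false discovery proportion $\pi+o(1)$. Averaging the FDR over $\Pi_0$ shows that $P_0(\cR\ne\emptyset)\le\alpha/\pi+o(1)$, uniformly over valid $\cR$.

Relative to $\cN(0,1)$, a coordinate in block $k$ has density $p(z)=e^{az-a^2/2}$ under $P_k$. Under $P_0$ it has density $q(z)=\pi+(1-\pi)e^{a'z-a'^2/2}\ge\pi$. Expanding in Hermite polynomials, with expectations under $\cN(0,1)$, gives for $a'\le1$
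\[
\EE\,\frac{(p-q)^2}q\le\frac1\pi\sum_{i\ge2}\frac{(a^i-(1-\pi)a'^i)^2}{i!}\le\frac{a'^4}\pi.
\]
Thus $L_k=dP_k/dP_0$ has second moment at most $(1+a'^4/\pi)^r\le M$ under $P_0$. The $L_k$ are independent under $P_0$ with mean one, so
\[
\TV\Big(\frac1K\sum_kP_k,\ P_0\Big)\le\sqrt{M/K}\le\kappa/3.
\]
For large $r$, some $k$ therefore has $P_k(\cR\ne\emptyset)\le\alpha+\kappa$. The same bound holds at some $\mu$ in the support of $\Pi_k$. At this $\mu$, procedure $\cR^k$ rejects its block with probability at least $1-\kappa$, and $\|\mu\|_C\le a'\sqrt{Kr}=c'r^{1/4}$ with $c'=c\sqrt K/(1-\pi)$. \qed

\end{document}
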